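\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lip}{\mathrm{Lip}_1}
\newcommand{\dlip}{d_{\mathrm{Lip}}}
\newcommand{\Qn}{\tilde{\mathbb{Q}}_{(n)}}
\newcommand{\Qnm}{\tilde{\mathbb{Q}}_{(n,m)}}
\newcommand{\diam}{\mathrm{diam}}

\title{Sorting and Stick-Breaking:\\
Short proofs for the sample complexity of distances\\
on random probability measures}
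\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The speed at which the law of a random probability can be learned from samples depends strongly on the distance that measures the error. Catalano and Lavenant showed that it can be slower than every polynomial in the Wasserstein over Wasserstein distance, while it is polynomial in their hierarchical integral probability metric. We give short proofs of both facts that use no covering numbers of function classes and no distribution theory for Dirichlet means. The fast rates follow from one Gaussian comparison, made possible by sorting the sample, and the slow rates from conditioning in the stick-breaking series. We also show that the worst-case Wasserstein over Wasserstein rate on $[0,1]^d$ is $(\log n)^{-1/d}$. This improves the published bound $\log\log n/\log n$ for $d=1$ and disproves it for $d\ge2$.
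\end{abstract}

\section{Introduction}
\label{sec:intro}

This work concerns the approximation of the law $\Q$ of a random probability by the empirical law $\Qn$ of $n$ independent draws. The question is natural in Bayesian nonparametrics, where priors and posteriors are laws of this kind and are often accessible only through simulation. The central result of \citet{CL2024} compares two distances for this task, the Wasserstein over Wasserstein distance $\W_\W$ and the Lipschitz hierarchical integral probability metric (HIPM) $\dlip$. On a bounded subset of $\R^d$, their Theorems 4.1, 4.3 and 4.4 make three assertions.

\begin{enumerate}
\item \emph{A universal bound for $\W_\W$.} The expected error is $O(\log\log n/\log n)$, uniformly in $\Q$. The argument bounds a Rademacher complexity by the metric entropy of the Lipschitz functions on the Wasserstein space.
\item \emph{Slow rates for $\W_\W$.} For a Dirichlet process the error decays more slowly than every power of $n$. The proof maps the process to a vector of random means, whose absolute continuity is a theorem of \citet{LR2004}.
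\item \emph{Fast rates for $\dlip$.} The error is at most of order $n^{-1/2}$, $n^{-1/2}\log n$ or $n^{-1/d}$ when $d=1$, $d=2$ or $d\ge3$, with a second term of the same form if each draw is itself observed through a sample. The proof combines Dudley's entropy integral with the Kolmogorov--Tikhomirov estimates for two Lipschitz classes.
\end{enumerate}

We prove the second and third assertions in full, and the first in a stronger form when $d=1$. When $d\ge2$ the first assertion is false, so we give a counterexample and prove the optimal bound in its place. Besides Kantorovich duality and elementary inequalities, we rely only on symmetrization, Doob's inequality and the Sudakov--Fernique inequality, and these three are needed only for the fast rates.

The difficulty with $\dlip$ is that its test functions $P\mapsto g(\int f\,\mathrm{d}P)$ involve two Lipschitz functions. The contraction principle removes a fixed outer function $g$, but not a supremum over all of them. Earlier treatments of such suprema go through chaining. They include the chain rule of \citet{Maurer2014}; Theorem 4 of \citet{GRS2018}, which loses a logarithmic factor; its sharp form by \citet{CR2023}, which uses the Bednorz--Lata{\l}a theorem; and the uniform Wasserstein bounds of \citet{BM2026}. Closest to our argument is the analysis of the max-sliced Wasserstein distance by \citet{Boedihardjo2024}. After Gaussian symmetrization he splits the canonical metric into an inner and an outer part, which he controls by the majorizing measure theorem and an entropy integral. We keep the splitting, but describe $g$ by its values on the \emph{sorted} sample. Both parts are then Euclidean, and the outer one is bounded by the maximum of a random walk. The resulting inequality is of a known type, while its proof by sorting is new to our knowledge.

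For the slow rates we retain the idea of \citet{CL2024} of reducing to an arbitrarily large finite dimension, where the volume argument of \citet{Dudley1969} applies. We reach this dimension by conditioning on everything except the first few stick-breaking weights, which have a density by construction. The remaining ingredients are classical. Bounding Wasserstein distances through partitions goes back to \citet{Dudley1969}; see also \citet{BLG2014}, \citet{WB2019} and, for the dual form that we use, \citet{Kloeckner2018}. The exponent $1/d$ in the corrected universal bound reflects the size of the Wasserstein space, studied by \citet[Theorem A.1]{BGV2007} and by \citet{Kloeckner2012}, whose embeddings of cubes are close in spirit to our counterexample. Ordering a grid along a short path, in order to work with cumulative sums, is also used by \citet{BSV2024}.

Altogether, this paper provides i) a proof of the fast rates by sorting (Lemma~\ref{lem:sorting} and Theorem~\ref{th:hipm}); ii) a proof of the slow rates directly from the definition of the Dirichlet process, under a weaker assumption (Theorem~\ref{th:wow}); iii) the optimal universal rate for $\W_\W$ (Theorem~\ref{th:wow} and Proposition~\ref{prop:sharp}). Section~\ref{sec:background} fixes the notation, Section~\ref{sec:statistics} states the results, and Appendix~\ref{app:proofs} proves them.

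\section{Background and main definitions}
\label{sec:background}

For a bounded metric space $\Y$, let $\PP(\Y)$ be the set of Borel probabilities and $\Lip(\Y)$ the set of real $1$-Lipschitz functions. We write $P(f)=\int f\,\mathrm{d}P$. The Wasserstein distance between $P,P'\in\PP(\Y)$ is the infimum of $\E(d_\Y(Y,Y'))$ over all couplings with $Y\sim P$ and $Y'\sim P'$. Throughout, $\X$ is a bounded Borel subset of $\R^d$ and $\W$ is the Wasserstein distance on $\PP(\X)$. Kantorovich duality \citep[Remark 6.5]{Villani2008} states that
\[
\W(P,P')=\sup_{f\in\Lip(\X)}\{P(f)-P'(f)\}.
\]
The letter $C_d$ denotes a constant that depends only on $d$.

\begin{definition}
The distance $\W_\W$ is the Wasserstein distance on $\PP(\Y)$ for $\Y=(\PP(\X),\W)$. The HIPM associated with a class $\F$ of bounded measurable functions on $\X$ is
\[
d_\F(\Q,\Q')=\sup_{f\in\F}\ \sup_{g\in\Lip(\R)}\int g(P(f))\,\mathrm{d}(\Q-\Q')(P),
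\]
and $\dlip$ is the HIPM associated with $\Lip(\X)$.
\end{definition}

By duality the inner supremum is the Wasserstein distance between the laws of $P(f)$ under $\Q$ and $\Q'$, which is how \citet{CL2024} introduce $d_\F$. Adding constants to $f$ or to $g$ does not affect it. For the Dirichlet process we use, as they do, the construction of \citet{Sethuraman1994}.

\begin{definition}
\label{def:dp}
Let $\alpha>0$ and $P_0\in\PP(\X)$. Take $X_j\sim P_0$ and $V_j\sim\mathrm{Beta}(1,\alpha)$, $j\ge1$, all independent, and set $J_j=V_j\prod_{l<j}(1-V_l)$. Then $\mathrm{DP}(\alpha,P_0)$ is the law of $\sum_{j\ge1}J_j\delta_{X_j}$.
\end{definition}

Two elementary observations will be used repeatedly. First, if $\Q'$ is supported on $\{P_1,\dots,P_n\}$, every coupling moves each $P$ to one of these points, so that
\begin{equation}
\label{eq:nearest}
\W_\W(\Q',\Q)\ge\int\min_{i\le n}\W(P,P_i)\,\mathrm{d}\Q(P).
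\end{equation}
Second, suppose that a random signed measure $\nu$ satisfies, for some probability $\mu$,
\begin{equation}
\label{eq:variance}
\E(\nu(A)^2)\le\mu(A)/n\qquad\text{for all measurable }A.
\end{equation}
This holds when $\nu$ is the difference between $\mu$ and the empirical measure of $n$ independent draws from $\mu$. By Cauchy--Schwarz, every partition $\mathcal A$ into at most $M$ measurable sets then satisfies
\begin{equation}
\label{eq:partition}
\E\sum_{A\in\mathcal A}|\nu(A)|\le\sum_{A\in\mathcal A}\sqrt{\mu(A)/n}\le\sqrt{M/n}.
\end{equation}

We end the section with the three textbook results that we quote. Let $Z_1,Z_2,\dots$ be independent standard Gaussian variables, independent of all other randomness. The Gaussian width of a bounded set $T\subset\R^p$ is $w(T)=\E\sup_{x\in T}\sum_{i\le p}Z_ix_i$, and $\|\cdot\|$ is the Euclidean norm.

\begin{enumerate}
\item \emph{Symmetrization} (\citealp[Lemma 2.3.1]{VW1996}; \citealp[Section 4.2]{LT1991}). If $Y_1,\dots,Y_n$ are i.i.d.\ and $\mathcal H=-\mathcal H$ is a uniformly bounded class of measurable functions, separable in the supremum norm, then
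\[
\E\sup_{h\in\mathcal H}\sum_{i=1}^n\big(h(Y_i)-\E h(Y_i)\big)\le\sqrt{2\pi}\;\E\sup_{h\in\mathcal H}\sum_{i=1}^nZ_ih(Y_i).
\]
\item \emph{The Sudakov--Fernique inequality} (\citealp[Theorem 7.2.11]{Vershynin2018}; see \citealp{Chatterjee2005} for a short proof). If two bounded families $(a_t)$ in $\R^p$ and $(b_t)$ in $\R^q$ satisfy $\|a_s-a_t\|\le\|b_s-b_t\|$ for all $s,t$, then $w(\{a_t\})\le w(\{b_t\})$.
\item \emph{Doob's $L^2$ inequality}, in the form $\E\max_{j\le n}|Z_1+\dots+Z_j|\le2\sqrt n$.
\end{enumerate}

\section{Sample complexity}
\label{sec:statistics}

Given $\Q\in\PP(\PP(\X))$, draw $\tilde P_1,\dots,\tilde P_n$ independently from $\Q$ and set $\Qn=\frac1n\sum_{i=1}^n\delta_{\tilde P_i}$. We begin with the Wasserstein over Wasserstein distance.

\begin{theorem}
\label{th:wow}
For every $\Q\in\PP(\PP(\X))$ and every $n\ge2$,
\[
\E\big(\W_\W(\Qn,\Q)\big)\le C_d\,\diam(\X)\,(\log n)^{-1/d}.
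\]
If $\Q=\mathrm{DP}(\alpha,P_0)$ and $P_0$ has infinite support, then to each $\gamma>0$ corresponds a constant $c_\gamma>0$ such that
\[
\W_\W(\Q',\Q)\ge c_\gamma n^{-\gamma}
\]
for all $n\ge1$ and all $\Q'$ supported on at most $n$ points, in particular for every realization of $\Qn$.
\end{theorem}

A support with non-empty interior in $\R^d$ is infinite, so the lower bound contains the one in Theorem 4.1 of \citet{CL2024}. For $d=1$ the upper bound removes their factor $\log\log n$. For $d\ge2$ it is larger than the bound they state, but it cannot be improved.

\begin{proposition}
\label{prop:sharp}
Let $\X=[0,1]^d$. For every $n\ge2$ there exists $\Q\in\PP(\PP(\X))$ such that
\[
\E\big(\W_\W(\Qn,\Q)\big)\ge\frac{1}{16\,\lceil(4\log n)^{1/d}\rceil}.
\]
\end{proposition}

Hence no bound of order $\log\log n/\log n$ holds uniformly in $\Q$ when $d\ge2$. The discrepancy comes from Step 3 of their proof of the upper bound, which rounds a probability on $A$ points to multiples of $1/B$ with a claimed total variation error of $1/B$. The rounded measure has at most $B$ atoms, so for the uniform distribution on $A\ge2B$ points the error is at least $1/2$. The correction reinforces their conclusion that $\W_\W$ has poor sample complexity.

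We now turn to the HIPM. Let $\G_K$ be the set of $g\in\Lip([-K,K])$ with $g(-K)=0$, and write $g(x)=(g(x_1),\dots,g(x_n))$ for $x\in[-K,K]^n$. The key step is that composing with the whole class $\G_K$ costs only a constant factor and an additive term of order $\sqrt n$.

\begin{lemma}
\label{lem:sorting}
For every non-empty $T\subset[-K,K]^n$,
\[
w\big(\{g(x):x\in T,\ g\in\G_K\}\big)\le\sqrt5\,\big(w(T)+4K\sqrt n\big).
\]
\end{lemma}

After symmetrization this removes the outer function from the HIPM and leaves a quantity that is linear in $f$.

\begin{lemma}
\label{lem:linear}
Let $\F$ be a class of measurable functions from $\X$ to $[-K,K]$, separable in the supremum norm. For every $\Q\in\PP(\PP(\X))$,
\[
\E\big(d_\F(\Qn,\Q)\big)\le\sqrt{10\pi}\,\bigg(\E\sup_{f\in\F}\frac1n\sum_{i=1}^nZ_i\tilde P_i(f)+\frac{4K}{\sqrt n}\bigg).
\]
\end{lemma}

For Lipschitz functions the linear term is controlled by \eqref{eq:partition} alone. The same estimate also covers the case in which each $\tilde P_i$ is observed only through the empirical measure $\tilde P_{i,(m)}$ of $m$ conditionally independent draws from it. Define
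\[
\Qnm=\frac1n\sum_{i=1}^n\delta_{\tilde P_{i,(m)}},
\qquad
r_d(n)=\begin{cases}
n^{-1/2}&\text{if }d=1,\\
n^{-1/2}\log(1+n)&\text{if }d=2,\\
n^{-1/d}&\text{if }d\ge3.
\end{cases}
\]

\begin{theorem}[{\citealp[Theorems 4.3 and 4.4]{CL2024}}]
\label{th:hipm}
For every $\Q\in\PP(\PP(\X))$ and all $n,m\ge1$,
\begin{align*}
\E\big(\dlip(\Qn,\Q)\big)&\le C_d\,\diam(\X)\,r_d(n),\\
\E\big(\dlip(\Qnm,\Q)\big)&\le C_d\,\diam(\X)\,\big(r_d(n)+r_d(m)\big).
\end{align*}
\end{theorem}

We write $\log(1+n)$ instead of $\log n$ only to include samples of size one.

\section*{Limitations}

Sorting uses the order of the real line, so our proof of Lemma~\ref{lem:sorting} does not cover the multivariate outer functions treated by \citet{CR2023} and \citet{Boedihardjo2024}. We assume throughout that the sample space is bounded. The law in Proposition~\ref{prop:sharp} depends on $n$, which suffices to determine the worst-case rate but says nothing about a given prior. In particular, we do not identify the exact rate for the Dirichlet process.

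\appendix
\section{Proofs}
\label{app:proofs}

The set $\X$ lies in a cube of side $\diam(\X)$. Replacing $\X$ by this cube changes neither $\W_\W$ nor $\dlip$, because couplings do not depend on the ambient space and each $f\in\Lip(\X)$ has the $1$-Lipschitz extension $x\mapsto\inf_{y\in\X}\{f(y)+\|x-y\|\}$. Both distances scale linearly under dilations. We therefore take $\X=[0,1]^d$ in the proofs of the two theorems.

\subsection*{Proof of Theorem~\ref{th:wow}: the upper bound}

\emph{Step 1: a partition of $\PP(\X)$.} Split $\X$ into $N=k^d$ cubes $A_1,\dots,A_N$ of side $1/k$, numbered so that consecutive cubes share a face. Such a numbering exists by induction on $d$: go through the $k$ layers in turn, reversing the order in every other layer. The centres $z_j$ then satisfy $\|z_j-z_{j+1}\|=1/k$.

Put $F_j(P)=P(A_1\cup\dots\cup A_j)$. Any $f\in\Lip(\X)$ is within $\sqrt d/(2k)$ of $f(z_j)$ on $A_j$, so summation by parts gives
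\[
P(f)-P'(f)\le\frac{\sqrt d}{k}+\sum_{j<N}\big(f(z_j)-f(z_{j+1})\big)\big(F_j(P)-F_j(P')\big)
\le\frac{\sqrt d}{k}+\frac1k\sum_{j<N}|F_j(P)-F_j(P')|.
\]
Partition $\PP(\X)$ according to the value of $(\lfloor NF_j(P)\rfloor)_{j<N}$. By the last display, each cell has $\W$-diameter at most $(\sqrt d+1)/k$. The cells are labelled by non-decreasing sequences of length $N-1$ in $\{0,\dots,N\}$, so there are at most $\binom{2N-1}{N-1}\le4^N$ of them.

\emph{Step 2: coupling cell by cell.} Couple a mass $\min(\Qn(B),\Q(B))$ inside each cell $B$. Couple the remaining mass $\frac12\sum_B|\Qn(B)-\Q(B)|$ arbitrarily, at a cost of at most $\sqrt d$ per unit. By \eqref{eq:partition},
\[
\E\big(\W_\W(\Qn,\Q)\big)\le\frac{\sqrt d+1}{k}+\sqrt d\,\frac{2^{k^d}}{\sqrt n}.
\]
For $n\ge16$ choose $k=\lfloor(\frac14\log_2n)^{1/d}\rfloor\ge1$. The first term is then at most $C_d(\log n)^{-1/d}$, and so is the second, since it is at most $\sqrt d\,n^{-1/4}$. For $n<16$ it suffices that $\W_\W\le\sqrt d$. \qed

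\subsection*{Proof of Theorem~\ref{th:wow}: the lower bound}

\emph{Step 1: freezing all but $D$ weights.} Let $D=\lceil1/\gamma\rceil$. In the notation of Definition~\ref{def:dp}, consider the random probability
\[
R=\sum_{j>D}V_j\prod_{D<l<j}(1-V_l)\,\delta_{X_j},
\]
and, for $u$ in the open simplex $S=\{u\in(0,1)^D:\sum_ju_j<1\}$, set
\[
P^u=R+\sum_{j\le D}u_j(\delta_{X_j}-R).
\]
Since $1-\sum_{j\le D}J_j=\prod_{j\le D}(1-V_j)$, the Dirichlet process equals $P^J$ with $J=(J_1,\dots,J_D)$. The vector $J$ is the image of $(V_1,\dots,V_D)$ under a diffeomorphism from $(0,1)^D$ to $S$. It therefore has a density and is independent of $\xi=(X_1,\dots,X_{D+1},R)$. By absolute continuity, there is $\eta>0$ such that $\mathbb P(J\in B)\le1/2$ for every Borel set $B$ of volume at most $\eta$.

\emph{Step 2: on the simplex, $\W$ comes from a norm.} By duality $\W(P^u,P^{u'})=\|u-u'\|_\xi$, where
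\[
\|v\|_\xi=\sup_{f\in\Lip(\X)}\sum_{j\le D}v_j\big(f(X_j)-R(f)\big)
\]
is a seminorm on $\R^D$. It is a norm when $X_1,\dots,X_{D+1}$ are distinct. Indeed, $\|v\|_\xi=0$ means that the measure $\sum_jv_j(\delta_{X_j}-R)$ vanishes. Evaluating it at $\{X_{D+1}\}$, which has $R$-mass at least $V_{D+1}>0$, gives $\sum_jv_j=0$, and evaluating it at $\{X_j\}$ then gives $v_j=0$.

The support of $P_0$ is infinite, so there are $D+1$ disjoint balls of positive mass, and $X_1,\dots,X_{D+1}$ are distinct with positive probability. Thus $\kappa=\min_{\|v\|_\infty=1}\|v\|_\xi$ satisfies $\E(\kappa)>0$.

\emph{Step 3: comparing volumes.} Let $\Q'$ be supported on $\{P_1,\dots,P_n\}$, put $t=(\eta/n)^{1/D}$, and condition on $\xi$. By the triangle inequality, any two points of
\[
B_i=\{u\in S:\W(P^u,P_i)<\kappa t/2\}
\]
are within $t$ in the norm $\|\cdot\|_\infty$ (the set is empty if $\kappa=0$). Hence $\bigcup_iB_i$ has volume at most $nt^D=\eta$, and $J$ avoids it with conditional probability at least $1/2$. By \eqref{eq:nearest},
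\[
\W_\W(\Q',\Q)\ge\E\min_{i\le n}\W(P^J,P_i)\ge\frac{\E(\kappa)\,t}{4}=\frac{\E(\kappa)\,\eta^{1/D}}{4}\,n^{-1/D}.
\]
Since $1/D\le\gamma$, this proves the claim. \qed

\subsection*{Proof of Proposition~\ref{prop:sharp}}

Let $k=\lceil(4\log n)^{1/d}\rceil$ and $N=k^d\ge4\log n$. Let $z_1,\dots,z_N$ be the centres of the cubes of side $1/k$, and $e_1$ the first coordinate vector. The $2N$ points $z_j\pm e_1/(4k)$ lie in $\X$ and are at mutual distance at least $1/(2k)$. For $\sigma\in\{-1,1\}^N$ set
\[
P_\sigma=\frac1N\sum_{j=1}^N\delta_{z_j+\sigma_je_1/(4k)},
\]
and let $\Q$ be the law of $P_\sigma$ for uniform $\sigma$. The measure $P_\sigma$ puts mass $(1-\langle\sigma,\tau\rangle/N)/2$ outside the support of $P_\tau$, so
\[
\W(P_\sigma,P_\tau)\ge\frac1{4k}\Big(1-\frac{\langle\sigma,\tau\rangle}{N}\Big).
\]
For independent uniform $\sigma,\tau^1,\dots,\tau^n$, Jensen's inequality gives
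\[
\E\max_{i\le n}\langle\sigma,\tau^i\rangle\le\log\sum_{i=1}^n\E\big(e^{\langle\sigma,\tau^i\rangle}\big)=\log n+N\log\cosh1\le\frac N4+\frac N2.
\]
Together with \eqref{eq:nearest}, this yields $\E(\W_\W(\Qn,\Q))\ge1/(16k)$. \qed

\subsection*{Proof of Lemma~\ref{lem:sorting}}

\emph{Step 1: sorting.} Write $x^\uparrow$ for the vector $x$ with its coordinates arranged in non-decreasing order. The rearrangement inequality $\langle x^\uparrow,y^\uparrow\rangle\ge\langle x,y\rangle$ shows that $\|x^\uparrow-y^\uparrow\|\le\|x-y\|$. Hence, for $x,y\in T$ and $g,h\in\G_K$,
\begin{align*}
\|g(x)-h(y)\|&\le\|g(x)-h(x)\|+\|x-y\|\\
&=\|g(x^\uparrow)-h(x^\uparrow)\|+\|x-y\|\\
&\le\|g(x^\uparrow)-h(y^\uparrow)\|+2\|x-y\|.
\end{align*}
The equality holds because $g(x)$ and $h(x)$ undergo the same permutation. Since $(a+2b)^2\le5(a^2+b^2)$, the Sudakov--Fernique inequality applies to the families $g(x)\in\R^n$ and $\sqrt5\,(x,g(x^\uparrow))\in\R^{2n}$, both indexed by $(x,g)\in T\times\G_K$. It gives
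\[
\E\sup_{x,g}\sum_{i=1}^nZ_ig(x_i)\le\sqrt5\,\bigg(w(T)+\E\sup_{x,g}\sum_{i=1}^nZ_ig(x_i^\uparrow)\bigg).
\]

\emph{Step 2: summation by parts.} Put $x_0^\uparrow=-K$ and $S_j=Z_j+\dots+Z_n$. The increments $x_j^\uparrow-x_{j-1}^\uparrow$ are non-negative and add up to at most $2K$. Therefore, for all $x$ and $g$,
\[
\sum_{i=1}^nZ_ig(x_i^\uparrow)=\sum_{j=1}^nS_j\big(g(x_j^\uparrow)-g(x_{j-1}^\uparrow)\big)\le2K\max_{j\le n}|S_j|.
\]
By Doob's inequality the right-hand side has expectation at most $4K\sqrt n$. \qed

\subsection*{Proof of Lemma~\ref{lem:linear}}

Since $|P(f)|\le K$, we may restrict $g$ to $\G_K$ in the definition of $d_\F$. The resulting class of functions $P\mapsto g(P(f))$ is symmetric, uniformly bounded and separable, so symmetrization gives
\[
\E\big(d_\F(\Qn,\Q)\big)\le\frac{\sqrt{2\pi}}{n}\,\E\sup_{f\in\F,\,g\in\G_K}\sum_{i=1}^nZ_i\,g(\tilde P_i(f)).
\]
Condition on $\tilde P_1,\dots,\tilde P_n$ and apply Lemma~\ref{lem:sorting} to $T=\{(\tilde P_1(f),\dots,\tilde P_n(f)):f\in\F\}$. \qed

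\subsection*{Proof of Theorem~\ref{th:hipm}}

Let $\F$ be the set of $f\in\Lip(\X)$ that vanish at the centre of $\X=[0,1]^d$. It is separable, bounded by $K=\sqrt d/2$, and $d_\F=\dlip$.

\emph{Step 1: the linear term.} We show that every random signed measure $\nu$ on $\X$ that satisfies \eqref{eq:variance} and $\E(|\nu|(\X))\le2$ also satisfies
\begin{equation}
\label{eq:dyadic}
\E\sup_{f\in\F}\nu(f)\le C_d\,r_d(n).
\end{equation}
Let $\mathcal A_k$ be the partition of $\X$ into $2^{kd}$ dyadic cubes. On each of them, let $f_k$ be constant and equal to the value of $f$ at the centre. Then $f_0=0$, the difference $f_k-f_{k-1}$ is constant on each cube of $\mathcal A_k$, and both $|f-f_k|$ and $|f_k-f_{k-1}|$ are at most $K2^{-k}$. Writing $f=(f-f_L)+\sum_{k=1}^L(f_k-f_{k-1})$, we get
\[
\nu(f)\le K2^{-L}|\nu|(\X)+K\sum_{k=1}^L2^{-k}\sum_{A\in\mathcal A_k}|\nu(A)|.
\]
The right-hand side does not depend on $f$. By \eqref{eq:partition} its expectation is at most
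\[
2K\,2^{-L}+\frac K{\sqrt n}\sum_{k=1}^L2^{k(d/2-1)}.
\]
Take $L=\lceil d^{-1}\log_2n\rceil$, so that $2^{-L}\le n^{-1/d}$. The last sum is at most $3$ if $d=1$, equals $L$ if $d=2$, and is at most $C_d\,n^{1/2-1/d}$ if $d\ge3$. This proves \eqref{eq:dyadic}.

\emph{Step 2: the estimator $\Qn$.} For $\nu=\frac1n\sum_iZ_i\tilde P_i$ we have $\E(|\nu|(\X))\le\E|Z_1|\le1$ and
\[
\E(\nu(A)^2)=\frac1n\,\E\big(\tilde P_1(A)^2\big)\le\frac1n\,\E\big(\tilde P_1(A)\big).
\]
So \eqref{eq:variance} holds with $\mu=\E(\tilde P_1)$, and Lemma~\ref{lem:linear} together with \eqref{eq:dyadic} gives the first bound.

\emph{Step 3: the estimator $\Qnm$.} For $f\in\F$ and $g\in\Lip(\R)$ we have $|g(P(f))-g(P'(f))|\le\W(P,P')$. Hence
\[
\dlip(\Qnm,\Q)\le\dlip(\Qn,\Q)+\frac1n\sum_{i=1}^n\W(\tilde P_{i,(m)},\tilde P_i).
\]
Conditionally on $\tilde P_i$, Step 1 applies to $\nu=\tilde P_{i,(m)}-\tilde P_i$, with $\mu=\tilde P_i$ and $m$ in place of $n$. By duality, each summand therefore has expectation at most $C_d\,r_d(m)$, which gives the second bound. \qed

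\end{document}
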